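\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Clim}{\mathsf{Clim}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\res}{{\upharpoonright}}

\title{Constructible codes for $\Delta^1_2$ Borel sets}
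\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carl, Schlicht and Welch \cite{CSW} conjectured that every absolutely $\Delta^1_2$ Borel set has a countable Borel code in $L$, and verified this in proper forcing extensions of $L$. We prove the conjecture in $\ZFC$ in its level-by-level form: an absolutely $\Delta^1_2$ set in $\bS^0_\xi$ has a code of level $\xi$ in $L_\tau$, where $\tau$ is Kechris' ordinal $\gamma^1_2$. We also show that the statement for arbitrary $\Delta^1_2$ sets is independent of $\ZFC$. In a ccc extension of $L$, there is a $\Delta^1_2$ $F_\sigma$ ideal with no countable constructible code, and there is a $\Delta^1_2$ Borel set of rank above $\gamma^1_2$.
\end{abstract}

\maketitle

\section{Introduction}

A set of reals can be simple in two ways. It can be built from open sets in few steps, which is what the Borel hierarchy measures, or it can have a parameter-free definition with few quantifiers, which is what the lightface hierarchies measure. Since the work of Kleene, descriptive set theorists have asked whether a set that is simple in both ways has a Borel construction that is itself simple. For $\Delta^1_1$ sets, Louveau gave the best possible answer. Recall that $B$ \emph{separates} $Y_0$ from $Y_1$ if $Y_0\subseteq B$ and $B\cap Y_1=\varnothing$.

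\begin{theorem}[Louveau \cite{Louveau}]\label{thm:Louveau}
Let $z$ be a real and $1\le\xi<\omega_1^z$. If two $\Sigma^1_1(z)$ sets are separated by a $\bS^0_\xi$ set, then they are separated by a set with a $\bS^0_\xi$-code hyperarithmetic in $z$.
\end{theorem}

In particular, the Borel rank of a $\Delta^1_1$ set is always witnessed by a hyperarithmetic code. Here the \emph{Borel rank} of $A$ is the least $\xi$ with $A\in\bS^0_\xi\cup\bP^0_\xi$. This paper is about the corresponding problem for $\Delta^1_2$ sets.

\subsection{The conjecture of Carl, Schlicht and Welch}
Hyperarithmetic codes no longer suffice once we pass to $\Pi^1_1$ sets. Let $\tau$ be the supremum of the ordinals that are $\Sigma_2$-definable over $L_{\omega_1}$ without parameters. Throughout, $\omega_1$ is computed in $V$.

\begin{theorem}[Kechris--Marker--Sami \cite{KMS}, Carl--Schlicht--Welch \cite{CSW}]\label{thm:KMS}
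The supremum of the Borel ranks of $\Pi^1_1$ Borel sets is Kechris' ordinal $\gamma^1_2$, and $\gamma^1_2=\tau$.
\end{theorem}

The natural place to look for codes is now $L$. Constructible \emph{reals} are not enough, since $\tau>\omega_1^L$ when $\omega_1^L$ is countable. One therefore allows constructible codes that are countable in $V$, that is, codes in $L_{\omega_1}$. They are called $\mathrm{Borel}^{(<\omega_1)}$ codes in $L$ in \cite{CSW}. A set is \emph{absolutely $\Delta^1_2$} if it has a $\Sigma^1_2$ definition and a $\Pi^1_2$ definition that are equivalent in every generic extension.

\begin{conjecture}[Carl--Schlicht--Welch {\cite[\S1.2, \S5]{CSW}}]\label{conj}
Every absolutely $\Delta^1_2$ Borel set has a code in $L_{\omega_1}$.
\end{conjecture}

They point out that a level-by-level solution in the style of Theorem \ref{thm:Louveau} would be a common strengthening of several results, among them Shoenfield absoluteness, the Mansfield--Solovay theorem on countable $\Sigma^1_2$ sets, and a theorem of Kanovei and Lyubetsky \cite{KL19}. They prove the conjecture for $\Pi^1_1$ sets. They also show that proper forcing adds no new absolutely $\Delta^1_2$ Borel sets, so the conjecture holds in proper forcing extensions of $L$. At the other extreme, the method of Stern \cite{Stern} covers the case where $\omega_1$ is inaccessible in $L$. That method yields constructible codes which are in general uncountable.

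\subsection{From $\Sigma^1_2$-sentences to $\Delta^1_2$ sets}
We use the language of Jeon's treatment of $\Sigma^1_2$-proof theory \cite{Jeon}, which builds on Girard \cite{Girard} and Aguilera--Pakhomov \cite{AP}. There a true $\Sigma^1_2$-sentence is represented by a \emph{pseudodilator} $D$. Its ordinal complexity is the \emph{climax} of $D$, the first $\alpha$ for which $D(\alpha)$ is ill-founded. This reduces the comparison of $\Sigma^1_2$-consequences of theories to the comparison of ordinals.

We consider climaxes for each real separately. The two definitions of a $\Delta^1_2$ set assign a climax to every real, and the reals of climax at most $\alpha$ form an analytic set once $\alpha$ is collapsed. Louveau's theorem then gives a constructible code that is correct up to climax $\alpha$. There is only a set of codes of a given level, so one of them is correct for all $\alpha$. Finally, we reflect the equivalence between this code and a Borel code from $V$, and obtain a countable constructible code. The argument also attaches to the definitions an ordinal $b_\xi$, which controls Borel complexity much as Jeon's $s^1_2(T)$ controls $\Sigma^1_2$-consequences.

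\begin{theorem*}
Let $A$ be absolutely $\Delta^1_2$.
\begin{enumerate}
\item (Theorem \ref{thm:main}) If $A$ is $\bS^0_\xi$, then $A$ has a $\Sigma_\xi$-code in $L_\tau$. In particular, Conjecture \ref{conj} is true.
\item (Theorem \ref{thm:threshold}) In every generic extension, $A$ is $\bS^0_\xi$ if and only if $b_\xi$ is countable.
\item (Corollary \ref{cor:preserving}) A forcing that preserves $\omega_1$ can neither make $A$ Borel nor change its Borel rank.
\end{enumerate}
\end{theorem*}

The bound $\tau$ is optimal by Theorem \ref{thm:KMS}, and (3) extends the theorem of \cite{CSW} on proper forcing. Our proof uses Shoenfield absoluteness, so it does not give a new proof of that theorem.

\subsection{Dropping absoluteness}
One may hope that absoluteness is only a convenience. In Cohen, random and Sacks extensions of $L$, even the ordinal definable Borel sets have codes in $L$ \cite{KL19}. The familiar definable Borel sets without constructible codes, such as $\{0^\sharp\}$, Jensen's singleton \cite{Jensen} and the $E_0$-class of \cite{KL15}, are $\Pi^1_2$ but not $\Delta^1_2$. It turns out that the hypothesis is needed, starting exactly at the $F_\sigma$ sets.

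\begin{theorem*}\leavevmode
\begin{enumerate}
\item (Proposition \ref{prop:Delta02}) Every $\Delta^1_2$ set that is both $F_\sigma$ and $G_\delta$ has a code in $L_\tau$.
\item (Theorems \ref{thm:ideal} and \ref{thm:rank}) In some ccc extension of $L$, there is a $\Delta^1_2$ $F_\sigma$ ideal on $\omega$ with no code in $L_{\omega_1}$, and there is a $\Delta^1_2$ Borel set of Borel rank greater than $\tau$.
\end{enumerate}
\end{theorem*}

\subsection*{The structure of the paper}
Section \ref{sec:prelim} fixes our conventions on codes and pseudodilators. Section \ref{sec:sep} produces constructible codes of unrestricted size, and Section \ref{sec:main} makes them countable and proves the conjecture. The counterexamples are in Section \ref{sec:restriction}, and Section \ref{sec:end} lists some questions. Two general lemmas about the forcing we use are proved in Appendix \ref{sec:towers}.

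\section{Preliminaries}\label{sec:prelim}

We work in $\ZFC$. Reals are elements of $2^\omega$, identified with subsets of $\omega$. The classes $\Sigma^1_2$, $\Pi^1_2$, $\Delta^1_2$ are lightface. We count $V$ as a generic extension of itself.

\subsection{Absoluteness}
Let $\HC$ be the set of hereditarily countable sets, and let $\ZFC^-$ be $\ZFC$ without Power Set, formulated with Collection. For an infinite ordinal $\alpha$, let $\alpha^*$ be the least $\gamma>\alpha$ with $L_\gamma\vDash\ZFC^-$. If $\alpha$ is countable, then so is $\alpha^*$. We use the following standard facts; see \cite[Chapter 25]{Jech}.
\begin{itemize}
\item (Mostowski) $\Pi^1_1$ statements are absolute for transitive models of $\ZFC^-$.
\item (Shoenfield) $\Sigma^1_2$ statements are absolute between inner models and their generic extensions. Consequently, a $\Sigma_1$ statement with parameters in $\HC$ that holds in a generic extension holds in $\HC$.
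\item A set of reals is $\Sigma^1_2$ if and only if it is $\Sigma_1$ over $\HC$ without parameters.
\end{itemize}

\subsection{Borel codes}
It will matter that the codes of a given level form a set, so we use codes without repetitions.

\begin{definition}
The set $\cC_\xi$ of \emph{$\Sigma_\xi$-codes}, and the set $B_d\subseteq2^\omega$ coded by $d$, are defined by recursion on $\xi\ge1$:
\begin{align*}
\cC_1&=\{(0,U)\mid U\subseteq 2^{<\omega}\}, & B_{(0,U)}&=\textstyle\bigcup_{s\in U}[s],\\
\cC_\xi&=\{(1,U)\mid U\subseteq\textstyle\bigcup_{1\le\eta<\xi}\cC_\eta\}\quad(\xi>1), & B_{(1,U)}&=\textstyle\bigcup_{f\in U}(2^\omega\setminus B_f).
\end{align*}
We write $U(d)$ for the second component of $d$. A code is \emph{countable} if it is in $\HC$.
\end{definition}

The relations $d\in\cC_\xi$ and $x\in B_d$ are $\Delta_1$ and absolute for transitive models of $\ZFC^-$. For countable $\xi$, a set is $\bS^0_\xi$ exactly when it has a countable $\Sigma_\xi$-code. A constructible code is countable exactly when it lies in $L_{\omega_1}$. By induction on rank, a code in $L_\alpha$ with $\omega\le\alpha<\omega_1$ codes a $\bS^0_\alpha$ set. Inside any $L_\gamma\vDash\ZFC^-$, we can pass between our codes and the ordinal-indexed codes of \cite{CSW} by enumerating or by forgetting the indices. This does not change the level.

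\begin{lemma}\label{lem:size}
If $\aleph_\xi^L$ is countable, then every constructible $\Sigma_\xi$-code is countable.
\end{lemma}
\begin{proof}
Work in $L$. Induction and $\mathsf{GCH}$ give $|\cC_\eta|\le\aleph_{\eta+1}$. So the transitive closure of a $\Sigma_\xi$-code has size at most $\aleph_\xi$.
\end{proof}

\subsection{Pseudodilators and presentations}
We recall what we need from \cite{Jeon}. A countable \emph{predilator} $D$ is a system of terms that assigns to each linear order $X$ a linear order $D(X)$. The elements of $D(X)$ are terms with finitely many arguments from $X$, and an embedding $X\to Y$ induces an embedding $D(X)\to D(Y)$. If $D(\alpha)$ is ill-founded for some ordinal $\alpha$, then $D$ is a \emph{pseudodilator}, and the least such $\alpha$ is $\Clim(D)$. This ordinal is countable, since a descending sequence mentions only countably many arguments.

By Girard's completeness theorem (see \cite[\S2]{Jeon}), for each $\Sigma^1_2$ formula $P(x)$ there are predilators $D^P_x$, uniformly recursive in $x$, such that provably $P(x)$ holds if and only if $D^P_x$ is a pseudodilator. We write $P$ also for the set defined by $P$, and put
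\[
P^\alpha=\{x\mid D^P_x(\alpha)\text{ is ill-founded}\}=\{x\in P\mid \Clim(D^P_x)\le\alpha\}.
\]
In every generic extension, the sets $P^\alpha$ increase with $\alpha$, and $P=\bigcup_{\alpha<\omega_1}P^\alpha$. Membership in $P^\alpha$ is absolute. If $w$ is a real coding $\alpha$, then $P^\alpha$ is $\Sigma^1_1(w)$, uniformly in $w$.

\begin{definition}
A \emph{presentation} of $A$ is a pair $(P,Q)$ of $\Sigma^1_2$ formulas that define $A$ and its complement. It is \emph{absolute} if $P$ and $Q$ are complementary in every generic extension. It is \emph{$\xi$-absolute} if they are complementary in some generic extension in which $\aleph_\xi^L$ is countable.
\end{definition}

Thus $A$ is absolutely $\Delta^1_2$ when it has an absolute presentation, and an absolute presentation is $\xi$-absolute for every $\xi$.

\section{Separators: From climaxes to codes}\label{sec:sep}

In this section, we show that $\Sigma^1_2$ sets separated by a $\bS^0_\xi$ set are separated by a constructible $\Sigma_\xi$-code, which may be uncountable. The method is due to Stern \cite{Stern}; see also \cite{Kanovei}. We give full proofs because we need to know where the codes appear in $L$.

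\subsection{Separation up to a given climax}
The first lemma is the forcing form of the Vaught transform \cite{Vaught}.

\begin{lemma}\label{lem:transform}
Let $M=L_\gamma\vDash\ZFC^-$, let $\bbP\in M$ be a forcing, and let $\xi\in M$. Suppose that $\dot e\in M$ is forced over $M$ to be a $\Sigma_\xi$-code. Then there is a $\Sigma_\xi$-code $d\in M$ such that for every generic extension $W$ of $V$ and every real $x\in W$,
\[
x\in B_d\iff \exists p\in\bbP\ (p\Vdash_W x\in B_{\dot e}).
\]
\end{lemma}
\begin{proof}
Let $N\in M$ be the set of $\bbP$-names in the transitive closure of $\{\dot e\}$. For any generic $g$, the set $\{\dot f^g\mid\dot f\in N\}$ is transitive. Call $(p,\dot f,\eta)$ \emph{good} if $p\in\bbP$, $\dot f\in N$, $1\le\eta\le\xi$ and $p\Vdash_M\dot f\in\cC_\eta$. Working in $M$, define a $\Sigma_\eta$-code $t(p,\dot f,\eta)$ for each good triple by recursion on $\eta$. Put
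\[
t(p,\dot f,1)=\bigl(0,\{s\in2^{<\omega}\mid\exists q\le p\ (q\Vdash_M s\in U(\dot f))\}\bigr).
\]
For $\eta>1$, let $t(p,\dot f,\eta)=(1,U)$, where $U$ consists of the codes $t(q,\dot h,\zeta)$ for all good $(q,\dot h,\zeta)$ such that $q\le p$, $\zeta<\eta$ and $q\Vdash_M\dot h\in U(\dot f)$.

Fix $W$ and $x\in W$. We show by induction on $\eta$ that
\begin{equation}\label{eq:transform}
x\in B_{t(p,\dot f,\eta)}\iff\exists q\le p\ (q\Vdash_W x\in B_{\dot f}).
\end{equation}
A filter generic over $W$ is generic over $M$, so the case $\eta=1$ follows from the forcing theorem. Let $\eta>1$. For good $(q,\dot h,\zeta)$ with $\zeta<\eta$, the induction hypothesis says that $x\notin B_{t(q,\dot h,\zeta)}$ if and only if $q\Vdash_W x\notin B_{\dot h}$. This gives the implication from left to right.

Conversely, let $q\le p$ force $x\in B_{\dot f}$, and let $g\ni q$ be generic over $W$. There are $\dot h\in N$ and $\zeta<\eta$ with $\dot h^g\in U(\dot f^g)\cap\cC_\zeta$ and $x\notin B_{\dot h^g}$. Choose $r\le q$ in $g$ that forces the first statement over $M$ and the second over $W$. Then $t(r,\dot h,\zeta)$ witnesses $x\in B_{t(p,\dot f,\eta)}$. This proves \eqref{eq:transform}, and $d=t(1_\bbP,\dot e,\xi)$ is as required.
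\end{proof}

By an \emph{$\alpha$-set} we mean a set of the form $P^\alpha$, $B_d$ or $2^\omega\setminus B_d$, where $P$ is $\Sigma^1_2$ and $d\in L_\alpha$ is a code. We reinterpret it in other models by its definition. If a real $z$ codes $(L_\alpha,\in)$, then every $\alpha$-set is $\Sigma^1_1(z)$, by a formula that works in every transitive model of $\ZFC^-$ containing $z$.

\begin{lemma}\label{lem:local}
Let $\alpha$ be infinite, $1\le\xi\le\alpha$, and let $Y_0,Y_1$ be $\alpha$-sets. Suppose that $\Col(\omega,\alpha)$ forces over $V$ that a $\bS^0_\xi$ set separates $Y_0$ from $Y_1$. Then there is a $\Sigma_\xi$-code $d\in L_{\alpha^*}$ such that $B_d$ separates $Y_0$ from $Y_1$ in every generic extension.
\end{lemma}
\begin{proof}
Let $M=L_{\alpha^*}$, and let $g\subseteq\Col(\omega,\alpha)$ be generic over $V$. Take a real $z\in M[g]$ coding $(L_\alpha,\in)$, so that $\xi<\omega_1^z$. By Theorem \ref{thm:Louveau} in $V[g]$, some separating set has a $\bS^0_\xi$-code hyperarithmetic in $z$. This code belongs to $M[g]$. Separation of two analytic sets by a given Borel set is a $\Pi^1_1$ statement, so $M[g]$ satisfies
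\[
\text{there is a countable $\Sigma_\xi$-code $e$ such that $B_e$ separates $Y_0$ from $Y_1$.}
\]
Since $g$ was arbitrary, the trivial condition forces this over $M$. By the maximal principle in $M$, there is a name $\dot e\in M$ for such a code.

Let $W$ be a generic extension of $V$. If $g$ is generic over $W$, then $B_{\dot e^g}$ separates $Y_0$ from $Y_1$ in $M[g]$, hence in $W[g]$ by Mostowski absoluteness. So for $x\in W$, every condition forces $x\in B_{\dot e}$ if $x\in Y_0$, and no condition does if $x\in Y_1$. Now apply Lemma \ref{lem:transform}.
\end{proof}

\subsection{Separation for all climaxes}
The next notion is defined inside $L$, so its meaning does not depend on the ambient universe.

\begin{definition}\label{def:separator}
Let $P,Q$ be $\Sigma^1_2$ formulas. A constructible code $d$ is a \emph{separator} for $(P,Q)$ if for every infinite $\alpha$ with $d\in L_\alpha$,
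\begin{equation}\label{eq:sep}
L_{\alpha^*}\vDash\text{``$\Col(\omega,\alpha)$ forces that $B_d$ separates $P^\alpha$ from $Q^\alpha$.''}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:separator}
Let $d$ be a constructible code.
\begin{enumerate}
\item $d$ is a separator for $(P,Q)$ if and only if $B_d$ separates $P$ from $Q$ in every generic extension.
\item If $d$ is countable, then $d$ is a separator if and only if $B_d$ separates $P$ from $Q$ in $V$.
\item The set of countable separators for $(P,Q)$ is $\Pi_1$ over $L_{\omega_1}$ without parameters.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $d\in L_\alpha$, and that a generic extension $W$ contains a filter $g\subseteq\Col(\omega,\alpha)$ generic over $L_{\alpha^*}$. By Mostowski absoluteness, $B_d$ separates $P^\alpha$ from $Q^\alpha$ in $L_{\alpha^*}[g]$ if and only if it does so in $W$. Such a $g$, through any prescribed condition, can be added to any generic extension. Since every element of $P$ or $Q$ has a climax, (1) follows.

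If $\alpha$ is countable, such filters exist in $V$. Hence, for countable $d$, condition \eqref{eq:sep} holds for all countable infinite $\alpha$ with $d\in L_\alpha$ if and only if $B_d$ separates $P$ from $Q$ in $V$. The latter statement is $\Pi^1_2$ in a real coding $d$, so it passes to all generic extensions. Together with (1), this gives (2). It also shows that only countable $\alpha$ need be checked when $d$ is countable. Since \eqref{eq:sep} is $\Delta_1$ over $L_{\omega_1}$ in $d$ and $\alpha$, we get (3).
\end{proof}

\begin{proposition}\label{prop:separation}
If the $\Sigma^1_2$ sets $P$ and $Q$ are separated by a $\bS^0_\xi$ set, then some $\Sigma_\xi$-code is a separator for $(P,Q)$.
\end{proposition}
\begin{proof}
Let $c$ be a countable $\Sigma_\xi$-code for a separating set. By Shoenfield absoluteness, $B_c$ separates $P$ from $Q$ in every generic extension. So for each infinite $\alpha\ge\xi$, Lemma \ref{lem:local} gives a constructible $\Sigma_\xi$-code that separates $P^\alpha$ from $Q^\alpha$ in every generic extension. Let $d_\alpha$ be the $<_L$-least one.

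As $\cC_\xi$ is a set, there is $d$ with $d=d_\alpha$ for a proper class of $\alpha$. The sets $P^\alpha$ and $Q^\alpha$ increase with $\alpha$, so $B_d$ separates $P$ from $Q$ in every generic extension. Apply Lemma \ref{lem:separator}(1).
\end{proof}

\section{Countable codes, $\tau$, and Borel complexity}\label{sec:main}

\subsection{Making the code countable}
Let $A$ be a Borel set with presentation $(P,Q)$. We now have two codes for $A$: a countable code $c$ that need not be constructible, and a separator $d$ that need not be countable. Being a separator is a $\Pi_1$ property, and it need not survive when we collapse a countable hull. Equivalence with $c$ does survive.

\begin{proposition}\label{prop:reflection}
Let $c$ be a countable code, let $\xi$ be countable, and let $d$ be a constructible $\Sigma_\xi$-code. Suppose that in some generic extension, $d$ is countable and $B_c=B_d$. Then $B_c$ has a $\Sigma_\xi$-code in $L_{\omega_1}$.
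\end{proposition}
\begin{proof}
Consider the statement that there is a transitive model $N$ of $\ZFC^-$ with $c,\xi\in N$ such that
\[
N\vDash\text{``$c$ is countable, and $B_c=B_{d'}$ for a countable $\Sigma_\xi$-code $d'\in L$.''}
\]
It is $\Sigma_1$ in the parameters $c,\xi\in\HC$. It holds in the given extension $W$, as witnessed by $\HC^W$ and $d$. Hence it has witnesses $N,d'\in\HC^V$. Then $d'\in L^N\subseteq L_{\omega_1}$. The equality $B_c=B_{d'}$ is $\Pi^1_1$ in reals of $N$, so it is true in $V$.
\end{proof}

\subsection{The bound $\tau$}
The next step needs no absoluteness assumption.

\begin{proposition}\label{prop:tau}
Let $A$ be a $\Delta^1_2$ set with a code in $L_{\omega_1}$. Then there is $\gamma<\tau$ such that $A$ is $\bS^0_\gamma$, and such that $A$ has a $\Sigma_\xi$-code in $L_\gamma$ whenever $A$ is $\bS^0_\xi$.
\end{proposition}
\begin{proof}
Fix a presentation of $A$. By Lemma \ref{lem:separator}(2), its countable separators are exactly the codes for $A$ in $L_{\omega_1}$. Let $\alpha$ be the least infinite ordinal such that $L_\alpha$ contains one, say $d$. By Lemma \ref{lem:separator}(3) and admissibility, the statement ``$L_\beta$ contains a separator'' is $\Pi_1$ in $\beta$ over $L_{\omega_1}$. So $\alpha$ is $\Sigma_2$-definable over $L_{\omega_1}$. The same then holds for $\gamma=\alpha^*$ and for $\gamma+1$, whence $\gamma<\tau$. Also $A=B_d$ is $\bS^0_\alpha$.

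Suppose that $A$ is $\bS^0_\xi$. Since $\cC_\alpha\subseteq\cC_\xi$ for $\xi\ge\alpha$, we may assume $\xi\le\alpha$. Let $c$ be a countable $\Sigma_\xi$-code for $A$. The equality $B_c=B_d$ is $\Pi^1_1$ in reals coding $c$ and $d$, so it persists to generic extensions. Lemma \ref{lem:local}, applied to $B_d$ and its complement, gives a $\Sigma_\xi$-code for $A$ in $L_\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $1\le\xi<\omega_1$. If a $\bS^0_\xi$ set $A$ has a $\xi$-absolute presentation, then $A$ has a $\Sigma_\xi$-code in $L_\tau$. In particular, this holds if $A$ is absolutely $\Delta^1_2$.
\end{theorem}
\begin{proof}
Let $(P,Q)$ be such a presentation. Let $W$ be a generic extension in which $P$ and $Q$ are complementary and $\aleph_\xi^L$ is countable. Take a countable code $c\in V$ for $A$, and take a separator $d\in\cC_\xi$ by Proposition \ref{prop:separation}.

In $W$, the set $B_c$ separates $P$ from $Q$ by Shoenfield absoluteness, and $B_d$ does so by Lemma \ref{lem:separator}(1). Hence $B_c=P=B_d$ in $W$. By Lemma \ref{lem:size}, $d$ is countable in $W$. Proposition \ref{prop:reflection} gives a code for $A$ in $L_{\omega_1}$, and Proposition \ref{prop:tau} finishes the proof.
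\end{proof}

The statement for $\bP^0_\xi$ follows by taking complements. If $\aleph_\xi^L$ is already countable, then every presentation is $\xi$-absolute, so the theorem includes the case covered by Stern's method. All of the above relativizes to a real $a$, with $L[a]$ in place of $L$.

\subsection{An ordinal characteristic for Borelness}
\begin{definition}
Let $b_\xi(P,Q)$ be the least $\alpha$ such that $L_\alpha$ contains a $\Sigma_\xi$-code that is a separator for $(P,Q)$, and $\infty$ if there is none. Let $b(P,Q)=\min_\xi b_\xi(P,Q)$.
\end{definition}

These values are computed in $L$. They determine the Borel complexity of the set in all generic extensions at once.

\begin{theorem}\label{thm:threshold}
Let $(P,Q)$ be an absolute presentation, $W$ a generic extension, and $1\le\xi<\omega_1^W$. Then
\[
W\vDash\text{``$P$ is $\bS^0_\xi$''}\iff b_\xi(P,Q)<\omega_1^W.
\]
Hence $P$ is Borel in $W$ if and only if $b(P,Q)<\omega_1^W$.
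\end{theorem}
\begin{proof}
The presentation is still absolute in $W$. Apply Theorem \ref{thm:main} and Lemma \ref{lem:separator}(2) in $W$.
\end{proof}

\begin{corollary}\label{cor:preserving}
Let $(P,Q)$ and $(P',Q')$ be absolute presentations.
\begin{enumerate}
\item If a generic extension $W$ preserves $\omega_1$, then for each countable $\xi$, the set $P$ is $\bS^0_\xi$ in $W$ if and only if it is $\bS^0_\xi$ in $V$.
\item If $b(P,Q)\le b(P',Q')$, then $P$ is Borel in every generic extension in which $P'$ is Borel. \qed
\end{enumerate}
\end{corollary}

By (2), the statements ``$P$ is Borel'' are prewellordered by implication in generic extensions. The hypothesis in (1) cannot be omitted: the largest thin $\Pi^1_1$ set is Borel exactly when $\omega_1^L$ is countable.

\section{The restriction to absolute presentations}\label{sec:restriction}

At the bottom of the Borel hierarchy, any presentation will do.

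\begin{proposition}\label{prop:Delta02}
If a $\Delta^1_2$ set $A$ is both $F_\sigma$ and $G_\delta$, then it has a code in $L_\tau$.
\end{proposition}
\begin{proof}
We run the Hausdorff--Kuratowski derivative. Let $(P,Q)$ present $A$. For a tree $T\subseteq2^{<\omega}$, let $T'$ be the set of $s\in T$ such that $[T]\cap[s]$ meets both $P$ and $Q$. Put $T_0=2^{<\omega}$ and $T_{\beta+1}=T_\beta'$, and take intersections at limits. By Shoenfield absoluteness, this sequence is the same in $L$ and in $V$. So it stabilizes at some $\lambda<\omega_1^L$. We have $T_\lambda=\varnothing$, since otherwise $A$ and its complement would be disjoint dense $G_\delta$ subsets of the nonempty space $[T_\lambda]$.

Each $x\in A$ therefore lies in some $[T_\beta]\setminus[T_{\beta+1}]$, and then $[T_\beta]\cap[s]$ misses $Q$ for some $s\subset x$. So $A$ is the union of those sets $[T_\beta]\cap[s]$ with $\beta<\lambda$ that miss $Q$. This gives a code in $L_{\omega_1}$. Apply Proposition \ref{prop:tau}.
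\end{proof}

We now build a model in which this fails for $F_\sigma$ sets. The forcing adds an object $G$ that is approximated, with ever sparser errors, by a $\Sigma_1$ sequence in $L$. We define Borel sets from $G$ so that the membership of each real is already decided by one approximation. This is what makes them $\Delta^1_2$.

\subsection{Towers}
Let $E_{0,n}=\{0,1\}$, and for $e\ge1$ let $E_{e,n}$ be the set of functions $2^n\times2^n\to\{0,1\}$. Each of these finite sets has a zero element. A \emph{pattern} is a partial function $p$ on $\omega\times\omega$ with $p(e,n)\in E_{e,n}$. Its $e$-th \emph{row} is the partial function $p^e(n)=p(e,n)$. For a row $u$, let $\fr(u)=\omega\setminus\dom u$, and let $\overline u$ be the extension of $u$ to $\omega$ by zeros.

We identify functions with their graphs. We write $p\subseteq^*q$ if $p\setminus q$ is finite, and $p=^*q$ if $p\subseteq^*q\subseteq^*p$. For $S\subseteq\omega$, let $p\res S$ be the restriction of $p$ to $S\times\omega$.

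\begin{definition}
A \emph{tower} is a $\subseteq^*$-increasing sequence $\langle p_\alpha\mid\alpha<\delta\rangle$ of patterns such that every $\fr(p_\alpha^e)$ is infinite. For a nonempty $S\subseteq\omega$, let
\[
\bbP(\delta,S)=\{q\mid q\text{ is a pattern},\ \dom q\subseteq S\times\omega,\ \exists\alpha<\delta\ (q=^*p_\alpha\res S)\},
\]
ordered by reverse inclusion. A pattern $p$ \emph{seals} $D\subseteq\bbP(\delta,S)$ if every pattern $z$ with domain $S\times\omega$ and $p\res S\subseteq^*z$ extends a member of $D$.
\end{definition}

For $0<\delta<\omega_1^L$, let $\rho(\delta)$ be the least $\rho$ such that $L_\rho$ contains a map from $\omega$ onto $\delta$. The following two lemmas are proved in Appendix \ref{sec:towers}.

\begin{lemma}\label{lem:fusion}
Let $\langle p_\alpha\mid\alpha<\delta\rangle$ be a tower of countable limit length, and let $\mathcal D$ be a countable family of dense subsets of $\bbP(\delta,S)$. Then there is a pattern $p$ with $\dom p\subseteq S\times\omega$ such that every $\fr(p^e)$ is infinite, $p_\alpha\res S\subseteq^*p$ for all $\alpha<\delta$, and $p$ seals every member of $\mathcal D$.
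\end{lemma}

\begin{lemma}[$V=L$]\label{lem:forcing}
Let $\langle p_\alpha\mid\alpha<\omega_1\rangle$ be a tower. Suppose that for club many $\delta$, the pattern $p_\delta$ seals every dense subset of $\bbP(\delta,S)$ that lies in $L_{\rho(\delta)}$. Then $\bbP(\omega_1,S)$ is ccc, $\omega^\omega$-bounding and weakly homogeneous.
\end{lemma}

\subsection{The construction}
We work in $L$ until the end of this subsection. Row $0$ will produce the $F_\sigma$ ideal. Each row $e\ge1$ tries to guess an ordinal below $\tau$ and to build a set of that Borel rank. If its guesses never settle, the generic object will make the resulting set Borel.

\subsubsection*{Guesses}
Let $\langle\varphi_e(v)\mid e\ge1\rangle$ recursively list the $\Pi_1$ formulas in one variable. For $\alpha<\omega_1$, let $\nu_e(\alpha)$ be the least $\nu<\alpha$ with $L_\alpha\vDash\varphi_e(\nu)$, and let $\nu_e(\alpha)=\alpha$ if there is none. This is a nondecreasing continuous function of $\alpha$. Put
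\[
S=\{0\}\cup\{e\ge1\mid\text{no ordinal satisfies $\varphi_e$ in $L_{\omega_1}$}\}.
\]
For $e\in S\setminus\{0\}$, the values $\nu_e(\alpha)$ are unbounded in $\omega_1$. For $e\notin S$, they are eventually equal to the least ordinal $\nu_e$ satisfying $\varphi_e$ in $L_{\omega_1}$. Moreover,
\begin{equation}\label{eq:tau}
\sup\{\nu_e\mid e\notin S\}\ge\tau.
\end{equation}
Indeed, let $\nu$ be defined over $L_{\omega_1}$ by $\exists y\,\psi(v,y)$, where $\psi$ is $\Pi_1$. The formula $\exists v<\beta\,\exists y\in L_\beta\,\psi(v,y)$ is equivalent over $L_{\omega_1}$ to a $\Pi_1$ formula in $\beta$, and its least solution exceeds $\nu$.

We say that every row \emph{acts} at stage $0$. Row $e$ acts at $\alpha+1$ if $e=0$ or $\nu_e(\alpha)<\nu_e(\alpha+1)$. It acts at a limit $\delta$ if it acts cofinally often below $\delta$, and $S_\delta$ is the set of such rows. There is always a last stage $\lambda_e(\alpha)\le\alpha$ at which $e$ acts. The rows acting unboundedly often are exactly those in $S$, so $S_\delta=S$ for club many $\delta$. If $e\notin S$ acts for the last time at $\lambda$, then $\nu_e(\lambda)=\nu_e$.

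\subsubsection*{Targets and commitments}
Let $\cX$ be the space of pairs $(a,y)$ of reals such that $a=\{a_0<a_1<\cdots\}$ is an infinite subset of $\omega$. For a total row $f$ with index $e\ge1$, define the Borel set
\[
C(f)=\Bigl\{(a,y)\in\cX\Bigm|\lim_{k\to\infty}\frac1k\sum_{i<k}f(a_i)(a\res a_i,\,y\res a_i)=1\Bigr\}.
\]
Call $X\subseteq\omega$ \emph{negligible in $a$} if $|\{i<k\mid a_i\in X\}|/k\to0$. Changing $f$ on a set negligible in $a$ does not affect whether $(a,y)\in C(f)$. If the increasing enumeration of $X$ eventually dominates $j\mapsto a_{j^2}$, then $X$ is negligible in $a$. Note that these functions have a common bound when $(a,y)$ ranges over a compact subset of $\cX$.

For $\nu<\omega_1$, let $H_\nu\subseteq2^\omega$ be the universal $\bS^0_{1+\nu}$ set obtained by the usual recursion from the $<_L$-least enumeration of $\nu+1$. Its code is a $\Sigma_1$ function of $\nu$, and it is $\bS^0_{1+\nu}$-complete in every generic extension.

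We construct a tower $\langle p_\alpha\mid\alpha<\omega_1\rangle$ that satisfies
\begin{equation}\label{eq:wait}
p^e_\alpha=^*p^e_{\lambda_e(\alpha)}\quad\text{for all $e$ and $\alpha$.}
\end{equation}
Suppose that it is defined up to and including stage $\alpha$. Let $e\ge1$ and $\lambda=\lambda_e(\alpha)$. The \emph{marker} of row $e$ at stage $\alpha$ is $\mu^e_\alpha=\fr(p^e_\lambda)$, and its \emph{target} is
\[
T^e_\alpha=\bigl\{(a,y)\in C\bigl(\overline{p^e_\lambda}\bigr)\bigm| a\ne\mu^e_\alpha\bigr\}\cup\bigl(\{\mu^e_\alpha\}\times H_{\nu_e(\lambda)}\bigr).
\]
We code a compact set by its tree of initial segments. Let $\cK^e_\alpha$ be the countable family of nonempty compact sets $K\subseteq\cX$ coded in $L_\alpha$ such that $K\subseteq T^e_\alpha$ or $K\cap T^e_\alpha=\varnothing$. We call its members \emph{commitments}, of \emph{color} $1$ in the first case and $0$ in the second.

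\subsubsection*{Successor stages}
Start with $p_0=\varnothing$. If $e$ does not act at $\alpha+1$, put $p^e_{\alpha+1}=p^e_\alpha$. If it does, choose an infinite $X\subseteq\fr(p^e_\alpha)$ such that
\begin{enumerate}
\item[(a)] the enumeration of $X$ eventually dominates every function in $\omega^\omega\cap L_\alpha$, and
\item[(b)] if $e\ge1$, then $X$ is negligible in $a$ for all $(a,y)\in\bigcup\cK^e_\alpha$.
\end{enumerate}
This only requires dominating countably many functions. We extend $p^e_\alpha$ to a row $p^e_{\alpha+1}$ with $\fr(p^e_{\alpha+1})=X$. For $e=0$, all new values are $0$. For $e\ge1$, list $\cK^e_\alpha$ as $K_0,K_1,\dots$, and write $\mu=\mu^e_\alpha$. For $n\in\fr(p^e_\alpha)\setminus X$ and $s,t\in2^n$, define $p^e_{\alpha+1}(n)(s,t)$ as follows.
\begin{enumerate}
\item[(c)] If $s=\mu\res n$ and some $K_j$ contains a point $(\mu,y)$ with $t\subset y$, the value is the color of the first such $K_j$. Otherwise, the value is $0$.
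\end{enumerate}

\subsubsection*{Limit stages}
Let $\delta$ be a limit. Choose $p_\delta\res S_\delta$ by Lemma \ref{lem:fusion}, sealing all dense subsets of $\bbP(\delta,S_\delta)$ that lie in $L_{\rho(\delta)}$. For the remaining rows, use the same lemma to get a pattern $r$ with $p_\alpha\subseteq^*r$ for all $\alpha<\delta$. Enumerate $\delta=\{\beta_k\mid k<\omega\}$. If $e\notin S_\delta$, then $\lambda=\lambda_e(\delta)$ is below $\delta$, and we put
\[
p^e_\delta=r^e\cap\Bigl(p^e_\lambda\cup\bigcup_{k\le e}p^e_{\beta_k}\Bigr).
\]
By \eqref{eq:wait}, we have $p^e_\beta\subseteq^*p^e_\lambda$ for all $\beta<\delta$. Hence $p^e_\delta=^*p^e_\lambda$. To see that $p_{\beta_k}\subseteq^*p_\delta$, consider the rows $e\notin S_\delta$. If $e\ge k$, then $p^e_{\beta_k}\setminus p^e_\delta\subseteq p^e_{\beta_k}\setminus r^e$, so these rows contribute finitely many exceptions in total. Each of the finitely many rows $e<k$ also contributes finitely many.

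\medskip
This completes the construction. We make every choice $<_L$-least. The conditions on the choices are $\Delta_1$ over $L_{\omega_1}$, because quantifiers over reals occur only in $\Pi^1_1$ statements about countable objects, namely sealing and inclusions between Borel sets. Thus the tower and the colored families $\cK^e_\alpha$ are $\Sigma_1$-definable over $L_{\omega_1}$ without parameters. Note that the recursion refers to the sets $S_\delta$, but never to $S$.

The next lemma says that commitments are kept. Its proof works in every generic extension of $L$.

\begin{lemma}\label{lem:commit}
Let $e\ge1$ and $K\in\cK^e_\alpha$.
\begin{enumerate}
\item If $e$ acts at a stage $\gamma>\alpha$, and $f$ is a total row with $p^e_\gamma\subseteq^*f$, then $K\cap C(f)=K\cap T^e_\alpha$.
\item For all $\gamma\ge\alpha$, we have $K\cap T^e_\gamma=K\cap T^e_\alpha$.
\end{enumerate}
\end{lemma}
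\begin{proof}
The target changes only when $e$ acts, so we may assume that $e$ acts after $\alpha$. The first such stage is a successor $\beta+1$. We have $T^e_\beta=T^e_\alpha$ and $K\in\cK^e_\beta$. Let $X$, $\mu$ and $K_0,K_1,\dots$ be as in the definition of $p^e_{\beta+1}$.

(1) Fix $(a,y)\in K$. We have $p^e_{\beta+1}\subseteq^*f$, and $X$ is negligible in $a$ by (b). So we may assume that $f=\overline{p^e_{\beta+1}}$.

Suppose that $a\ne\mu$. Then $a\res n\ne\mu\res n$ for large $n$. By (c) and \eqref{eq:wait}, the rows $f$ and $\overline{p^e_{\lambda_e(\beta)}}$ give the same value to $(a\res n,y\res n)$ for large $n$. Hence $(a,y)\in C(f)$ if and only if $(a,y)\in T^e_\beta$.

Suppose that $a=\mu$. Let $j$ be least with $(\mu,y)\in K_j$. The earlier sets in the list are closed, so for large $n$, none of them contains a point $(\mu,y')$ with $y\res n\subset y'$. Also $\mu=^*\fr(p^e_\beta)$ by \eqref{eq:wait}. By (c), $f(n)(a\res n,y\res n)$ is therefore the color of $K_j$ for all large $n\in a\setminus X$. So $(a,y)\in C(f)$ if and only if $K_j$ has color $1$, that is, if and only if $(a,y)\in T^e_\beta$.

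(2) Only $\gamma>\beta$ needs an argument. Then $\lambda=\lambda_e(\gamma)\ge\beta+1$, so $\mu^e_\gamma\subseteq^*X$. Thus $X$ is not negligible in $\mu^e_\gamma$, and by (b) no point of $K$ has first coordinate $\mu^e_\gamma$. Hence $T^e_\gamma$ agrees with $C(\overline{p^e_\lambda})$ on $K$, and (1) applies.
\end{proof}

\subsection{An $F_\sigma$ ideal without a constructible code}
Force over $L$ with $\bbP(\omega_1,S)$, to which Lemma \ref{lem:forcing} applies. The union of the generic filter is a pattern $G$ with domain $S\times\omega$, and $p_\alpha\res S\subseteq^*G$ for all $\alpha$. We now work in $L[G]$, which has the same $\omega_1$ and the same $\tau$ as $L$. Every function in $\omega^\omega$ is bounded by a constructible one, so (a) yields:
\begin{enumerate}
\item[($\ast$)] For all $e\in S$ and $g\in\omega^\omega$, there is a stage $\alpha$ at which $e$ acts such that the enumeration of $\fr(p^e_\alpha)$ eventually dominates $g$.
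\end{enumerate}

Partition $\omega$ into consecutive intervals $J_n$ of size $2^n$. For $f\in2^\omega$, write $f[n]=\sum_{k<n}f(k)$, and let
\[
I_f=\Bigl\{x\subseteq\omega\Bigm|\sum_n|x\cap J_n|\,2^{-f[n]}<\infty\Bigr\}.
\]
This is a summable ideal, so it is $F_\sigma$. The proof below rests on the classical observation of Abel and du Bois-Reymond that no series diverges or converges most slowly.

\begin{theorem}\label{thm:ideal}
In $L[G]$, the ideal $I=I_{G^0}$ is $\Delta^1_2$ and has no code in $L_{\omega_1}$.
\end{theorem}
\begin{proof}
Let $f_\alpha=\overline{p^0_\alpha}$ and $h_\alpha(n)=|\fr(p^0_\alpha)\cap n|$. Since $p^0_\alpha\subseteq^*G^0$, there is a constant $k_\alpha$ such that
\begin{equation}\label{eq:error}
\bigl|G^0[n]-f_\alpha[n]\bigr|\le h_\alpha(n)+k_\alpha\quad\text{for all }n.
\end{equation}
Define
\begin{align*}
P_\alpha&=\Bigl\{x\Bigm|\sum_n|x\cap J_n|\,2^{-f_\alpha[n]+h_\alpha(n)}<\infty\Bigr\},\\
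Q_\alpha&=\Bigl\{x\Bigm|\sum_n|x\cap J_n|\,2^{-f_\alpha[n]-h_\alpha(n)}=\infty\Bigr\}.
\end{align*}
By \eqref{eq:error}, $P_\alpha\subseteq I$ and $Q_\alpha\cap I=\varnothing$. The unions $\bigcup_\alpha P_\alpha$ and $\bigcup_\alpha Q_\alpha$ are $\Sigma_1$ over $\HC$, hence $\Sigma^1_2$. So $I$ is $\Delta^1_2$ provided that these unions cover all reals.

Fix $x$, and put $t_n=|x\cap J_n|\,2^{-G^0[n]}$. By \eqref{eq:error}, we have $x\in P_\alpha$ if $\sum_nt_n4^{h_\alpha(n)}<\infty$, and $x\in Q_\alpha$ if $\sum_nt_n4^{-h_\alpha(n)}=\infty$.

If $\sum_nt_n<\infty$, choose $g$ with $\sum_{n\ge g(j)}t_n\le8^{-j}$, and take $\alpha$ from ($\ast$) for row $0$. For large $j$, every $n$ with $h_\alpha(n)=j+1$ is at least $g(j)$. These $n$ contribute at most $4^{j+1}8^{-j}$ to $\sum_nt_n4^{h_\alpha(n)}$. So $x\in P_\alpha$.

If $\sum_nt_n=\infty$, choose $g$ with $\sum_{n<g(j)}t_n\ge8^j$, and again take $\alpha$ from ($\ast$). For large $j$, we have $h_\alpha(n)\le j$ for all $n<g(j)$, and so $\sum_nt_n4^{-h_\alpha(n)}\ge2^j$. Hence $x\in Q_\alpha$.

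Now suppose that $I=B_d$ with $d\in L_{\omega_1}$. The statement $\exists f\,(I_f=B_d)$ is $\Sigma^1_2$ in a constructible real coding $d$. By Shoenfield absoluteness, $I=I_f$ for some $f\in L$.

The difference $|G^0[n]-f[n]|$ is unbounded by genericity. Indeed, given a condition $q$ and a number $k$, choose $n$ with $|\fr(q^0)\cap n|>2k$. We can fill these places with all zeros or with all ones, and one of the two extensions forces a difference greater than $k$ at $n$. So there are $n_0<n_1<\cdots$ such that $G^0[n_k]\ge f[n_k]+k$ for all $k$, or the same holds with $G^0$ and $f$ exchanged. In the first case, let $x$ consist of exactly $2^{f[n_k]}$ elements of $J_{n_k}$ for each $k$. Then $x\in I\setminus I_f$. The second case symmetrically gives an element of $I_f\setminus I$. Either way we have a contradiction.
\end{proof}

By weak homogeneity, every ordinal definable real of $L[G]$ is constructible. So no ordinal definable real is a Borel code for $I$.

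\subsection{A Borel rank above $\tau$}
For $e\ge1$, let $A_e=C(G^e)$ if $e\in S$, and let $A_e$ be the eventual value of $T^e_\alpha$ if $e\notin S$. Each $A_e$ is Borel in $L[G]$, and therefore so is
\[
A=\{(e,z)\in\omega\times\cX\mid e\ge1\land z\in A_e\}.
\]
We identify $\omega\times\cX$ with an arithmetical subset of $2^\omega$ by a recursive embedding.

\begin{lemma}\label{lem:ADelta}
In $L[G]$, the set $A$ is $\Delta^1_2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:commit}, each commitment of row $e$ is contained in $A_e$ if it has color $1$, and is disjoint from $A_e$ if it has color $0$. Here we use part (1) for $e\in S$ and part (2) for $e\notin S$. The relation ``$z$ lies in a commitment of row $e$ of color $i$'' is $\Sigma_1$ over $\HC$. So it suffices to show that for every $e\ge1$, the commitments of row $e$ cover $\cX$.

We first observe that a Borel set $B\subseteq\cX$ with a code in $L_{\omega_1}$ is the union of its compact subsets coded in $L$. In $L$, write $B$ as the projection of a closed set $F\subseteq(2^\omega)^2\times\omega^\omega$. This representation persists to $L[G]$ by Shoenfield absoluteness. If $(z,h)\in F$, take $g\in L$ with $h\le g$ pointwise. The projection of $\{(z',h')\in F\mid h'\le g\}$ is a compact subset of $B$ that is coded in $L$ and contains $z$.

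If $e\notin S$, apply this observation to $A_e$ and to $\cX\setminus A_e$. The resulting nonempty compact sets belong to $\cK^e_\beta$ for all large $\beta$.

Let $e\in S$ and $z=(a,y)\in\cX$. By ($\ast$), row $e$ acts at some $\alpha$ such that $X=\fr(p^e_\alpha)$ is negligible in $a$. Put $f=\overline{p^e_\alpha}$ and
\[
Y=\{(a',y')\in\cX\mid X\text{ is negligible in }a'\}.
\]
Let $\beta\ge\alpha$, so that $\lambda=\lambda_e(\beta)\ge\alpha$. Outside $X$, the rows $\overline{p^e_\lambda}$ and $f$ differ at only finitely many places. Also $\mu^e_\beta\subseteq^*X$, so no point of $Y$ has first coordinate $\mu^e_\beta$. Hence $Y\cap T^e_\beta=Y\cap C(f)$. By the observation, $z$ lies in a compact set $K$ coded in $L$ that is contained in $Y\cap C(f)$ or in $Y\setminus C(f)$. Then $K\in\cK^e_\beta$ for all large $\beta$.
\end{proof}

\begin{theorem}\label{thm:rank}
In $L[G]$, there is a $\Delta^1_2$ Borel set of Borel rank greater than $\tau$.\footnote{The set of $\xi$ for which a given $\Delta^1_2$ set is $\bS^0_\xi$ is $\Sigma_2$ over $\HC$. So the bound on least elements of $\Sigma_2$ sets of ordinals in \cite[Theorem 1.1(1)(d)]{CSW} has to be read over $L_{\omega_1}$. Over $\HC$ it also fails if $0^\sharp$ exists, as the first Silver indiscernible shows. We do not use that bound.}
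\end{theorem}
\begin{proof}
For $e\notin S$, the section of $A_e$ at the final marker of row $e$ is $H_{\nu_e}$. By \eqref{eq:tau}, every $\bS^0_\xi$ subset of $2^\omega$ with $\xi<\tau$ is thus a continuous preimage of $A$. Let
\[
A'=\{\langle x_{m,n}\mid m,n<\omega\rangle\mid\exists m\,\forall n\ (x_{m,n}\in A)\}.
\]
This set is Borel, and it is $\Delta^1_2$ by Lemma \ref{lem:ADelta}. Every $\bS^0_{\tau+1}$ set has the form $\bigcup_m\bigcap_nZ_{m,n}$ with $Z_{m,n}\in\bigcup_{\xi<\tau}\bS^0_\xi$, so it is a continuous preimage of $A'$. Hence $A'$ is neither $\bS^0_\tau$ nor $\bP^0_\tau$.
\end{proof}

\begin{corollary}
If $\ZFC$ is consistent, then it decides neither of the following statements:
\begin{enumerate}
\item Every $\Delta^1_2$ Borel set has a code in $L_{\omega_1}$.
\item The supremum of the Borel ranks of $\Delta^1_2$ Borel sets is $\gamma^1_2$.
\end{enumerate}
\end{corollary}
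\begin{proof}
In $L$, (1) is trivial, and (2) follows from Proposition \ref{prop:tau} and Theorem \ref{thm:KMS}. Both fail in $L[G]$ by Theorems \ref{thm:ideal} and \ref{thm:rank}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For absolutely $\Delta^1_2$ sets, $L_\tau$ plays the part that the hyperarithmetic sets play in Louveau's theorem. Absoluteness entered the proof only once, to show that a separator and a countable code still agree after the separator has been made countable. Theorem \ref{thm:ideal} shows that their agreement in $V$ is not enough. Our hypothesis may refer to an extension that collapses $\omega_1$, and we do not know whether this is necessary.

\begin{question}
Suppose that a Borel set has a presentation that stays complementary in all generic extensions preserving $\omega_1$. Must it have a code in $L_{\omega_1}$?
\end{question}

In Theorem \ref{thm:rank}, the large rank comes from ordinals that can be guessed in $L$. The generic object only repairs the rows whose guesses fail. So the construction does not reach arbitrary ranks.

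\begin{question}
Given $\xi<\omega_1^L$, is there a cardinal-preserving extension of $L$ with a $\Delta^1_2$ Borel set of rank at least $\xi$?
\end{question}

\appendix

\section{Basic theory of towers}\label{sec:towers}

Here we prove Lemmas \ref{lem:fusion} and \ref{lem:forcing}. Sealing dense sets at countable stages of a construction in $L$ is Jensen's method \cite{Jensen}, which Kanovei and Lyubetsky \cite{KL15} adapted to Silver conditions. A related forcing with partial functions appears in Judah and Shelah \cite{JS}.

We use three simple facts about $\bbP(\delta,S)$. First, a finite modification of a condition within $S\times\omega$ is a condition. Second, two conditions are compatible if and only if their union is a function, because one of them is almost contained in the other. Third, let $q$ be a condition, $\alpha<\delta$, and $F$ a finite set. Adding to $q$ the values of $p_\alpha\res S$ outside $F\cup\dom q$ gives a condition $q'\supseteq q$ that agrees with $q$ on $F$ and satisfies $p_\alpha\res S\subseteq^*q'$. Agreement on $F$ includes being undefined at the same places.

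\begin{proof}[Proof of Lemma \ref{lem:fusion}]
We may assume that $\mathcal D$ is nonempty. List it as $\langle D_k\mid k<\omega\rangle$, with each member repeated infinitely often. Let $\langle\alpha_k\mid k<\omega\rangle$ be cofinal in $\delta$. We build conditions $r_0\subseteq r_1\subseteq\cdots$ and finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $S\times\omega$, starting from any $r_0$.

Given $r_k$, choose $F_k$ so that it contains the earlier sets and $(S\cap k)\times k$, and also contains at least $k$ places outside $\dom r_k$ in each row $e\in S\cap k$. By the third fact, extend $r_k$ outside $F_k$ to a condition $r$ with $p_{\alpha_k}\res S\subseteq^*r$.

For a pattern $s$ with domain $F_k$, let $r/s$ be the condition that agrees with $s$ on $F_k$ and with $r$ elsewhere. Go through the finitely many such $s$. For each one, extend the current $r/s$ to some $t\in D_k$, and add to $r$ the values of $t$ outside $F_k$. Let $r_{k+1}$ be the result. It agrees with $r_k$ on $F_k$, and $r_{k+1}/s$ extends a member of $D_k$ for every $s$.

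Put $p=\bigcup_kr_k$. Places of $F_k$ outside $\dom r_k$ are never filled, so every $\fr(p^e)$ is infinite. Clearly $p_\alpha\res S\subseteq^*p$ for all $\alpha<\delta$. Finally, let $D\in\mathcal D$, and let $z$ be a pattern with domain $S\times\omega$ and $p\subseteq^*z$. Choose $k$ such that $D_k=D$ and $F_k$ contains every place where $z$ contradicts $p$. If $s$ is the restriction of $z$ to $F_k$, then $z\supseteq r_{k+1}/s$. So $z$ extends a member of $D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:forcing}]
Write $\bbP=\bbP(\omega_1,S)$, and let $\langle D_n\mid n<\omega\rangle$ be dense subsets of $\bbP$. Take a countable $M\prec L_{\omega_2}$ containing this sequence, the tower, $S$ and the club. Then $\delta=M\cap\omega_1$ is in the club, and $\bbP\cap M=\bbP(\delta,S)$. By elementarity, $D_n\cap M$ is dense in $\bbP(\delta,S)$.

The transitive collapse of $M$ is some $L_\beta$ in which $\delta$ is uncountable, so $\beta<\rho(\delta)$. The collapse fixes patterns, so it sends $D_n$ to $D_n\cap M$. Hence $p_\delta$ seals every $D_n\cap M$.

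Let $q$ be a condition with $p_\delta\res S\subseteq^*q$. Such conditions are dense. We claim that for each $n$, a finite subset of $D_n\cap M$ is predense below $q$. Let $[q]$ be the compact space of extensions of $q$ with domain $S\times\omega$. Every $r\in D_n\cap M$ satisfies $r\subseteq^*q$, so $\{z\in[q]\mid r\subseteq z\}$ is open in $[q]$. By sealing, these sets cover $[q]$, and hence finitely many of them do. Any condition extending $q$ is contained in some $z\in[q]$, so it is compatible with one of the corresponding $r$. This proves the claim.

Suppose that $D_0$ is the set of extensions of members of a maximal antichain. By the claim, the countable set $D_0\cap M$ is predense, so the antichain is countable. Thus $\bbP$ is ccc.

Suppose that $D_n$ is the set of conditions deciding $\dot g(n)$, where $\dot g$ names an element of $\omega^\omega$. By the claim, each $q$ as above leaves only finitely many possible values for each $\dot g(n)$. Thus $\bbP$ is $\omega^\omega$-bounding.

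Finally, two conditions contradict each other at only finitely many places $(e,n)$. Applying a transposition of $E_{e,n}$ at each of these places gives an automorphism of $\bbP$ that makes the first condition compatible with the second. Thus $\bbP$ is weakly homogeneous.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J. P. Aguilera and F. Pakhomov, \emph{The $\Pi^1_2$ consequences of a theory}, J. Lond. Math. Soc. (2) 107 (2023), 1045--1073.

\bibitem{CSW} M. Carl, P. Schlicht and P. Welch, \emph{Countable ranks at the first and second projective levels}, arXiv:2207.08754.

\bibitem{Girard} J.-Y. Girard, \emph{$\Pi^1_2$-logic. I. Dilators}, Ann. Math. Logic 21 (1981), 75--219.

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Jensen} R. Jensen, \emph{Definable sets of minimal degree}, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 122--128.

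\bibitem{Jeon} H. Jeon, \emph{The behavior of higher proof theory I: Case $\Sigma^1_2$}, arXiv preprint, 2024.

\bibitem{JS} H. Judah and S. Shelah, \emph{$Q$-sets, Sierpi\'nski sets, and rapid filters}, Proc. Amer. Math. Soc. 111 (1991), 821--832.

\bibitem{Kanovei} V. Kanovei, \emph{On effective $\sigma$-boundedness and $\sigma$-compactness}, arXiv:1110.0919.

\bibitem{KL15} V. Kanovei and V. Lyubetsky, \emph{A definable $E_0$ class containing no definable elements}, Arch. Math. Logic 54 (2015), 711--723.

\bibitem{KL19} V. Kanovei and V. Lyubetsky, \emph{Borel OD sets of reals are OD-Borel in some simple models}, Proc. Amer. Math. Soc. 147 (2019), 1277--1282.

\bibitem{KMS} A. S. Kechris, D. Marker and R. L. Sami, \emph{$\Pi^1_1$ Borel sets}, J. Symbolic Logic 54 (1989), 915--920.

\bibitem{Louveau} A. Louveau, \emph{A separation theorem for $\Sigma^1_1$ sets}, Trans. Amer. Math. Soc. 260 (1980), 363--378.

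\bibitem{Stern} J. Stern, \emph{On Lusin's restricted continuum problem}, Ann. of Math. (2) 120 (1984), 7--37.

\bibitem{Vaught} R. Vaught, \emph{Invariant sets in topology and logic}, Fund. Math. 82 (1974), 269--294.

\end{thebibliography}

\end{document}
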